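\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\varepsilon}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hV}{\widehat{V}}

\begin{document}

\title[Uniqueness of radial centers]{Uniqueness of radial centers of convex bodies and a related Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52A40; secondary: 31B15, 52A30}
\keywords{radial center, Riesz potential, dual volume, Christoffel-Minkowski problem, Brunn-Minkowski inequality.}

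\begin{abstract}
A radial center of order $q$ of a convex body in $\R^n$ is a position of the origin at which its $q$th dual volume, or equivalently its Riesz potential, is extremal. It has been conjectured that there is only one such point, and this is known for $q\le 1$ and $q\ge n+1$. The conjecture is proved here, in all dimensions and for all convex bodies, for every integer order and for $1<q<2$. For the orders treated, the potential is shown to decrease strictly along each ray issuing from the center. The conjecture is also proved for all orders in the plane and for bodies of revolution, while its analog for general dual volumes with radially decreasing densities is shown to be false. As an application, the Brunn-Minkowski inequality for dual volumes conjectured by Lutwak, and proved by Sadovsky and Zhang for origin-symmetric bodies, is extended, for the integer orders $2,\dots,n-1$ and for $1<q<2$, to arbitrary convex bodies placed at their radial centers.
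\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the dual Brunn-Minkowski theory of Lutwak \cite{L1}, the intrinsic volumes of a convex body $K$ in $\R^n$ give way to its dual volumes $\tV_q(K)$. For $q\in\{1,\dots,n-1\}$, the dual volume is a multiple of the average volume of the $q$-dimensional sections of $K$ through the origin; see \cite{Gar06}. Unlike an intrinsic volume, it changes when $K$ is translated, so one has to decide where the origin should be. Moszy\'nska \cite{Mos} proposed to put it where a functional of this type is largest, and called such a point a radial center. Since $z\mapsto\tV_q(K-z)$ is essentially the Riesz potential of $K$, a radial center is also an equilibrium point of the force that a homogeneous mass filling $K$ exerts under a power law.

To be precise, for $q>0$ let
\begin{equation}\label{pot}
U_q(K,z)=\int_K\phi_q(x-z)\,dx,\qquad
\phi_q(x)=\begin{cases}|x|^{q-n}/(n-q),&\text{if $q\neq n$,}\\ -\log|x|,&\text{if $q=n$.}\end{cases}
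\end{equation}
A {\em radial center of order $q$} of $K$ is a point of $\R^n$ where $U_q(K,\cdot)$ attains its maximum. O'Hara \cite{OH1}, who also treats $q\le 0$ by renormalization, calls it an $r^{q-n}$-center. Existence is easy to prove. The following question is conjectured to have an affirmative answer; see \cite{OH2}.

\smallskip
{\em Does every convex body have exactly one radial center of each order?}
\smallskip

The answer is yes for $q\le 1$ and for $q\ge n+1$, where the potential is concave on $K$; see \cite{Mos,OH1} and also \cite{HMP}. The remaining range $1<q<n+1$ contains the averages of sections of dimensions $2,\dots,n-1$ and the logarithmic potential. In this range the published results known to us need further assumptions on $K$. O'Hara treats parallel bodies at a large distance \cite{OH2} and nearly spherical bodies \cite{OH3}, and other sufficient conditions are due to Sakata \cite{Sak1,Sak2}.

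Our main result, Theorem~\ref{main}, gives an affirmative answer for all convex bodies when $q\in\{2,\dots,n\}$ or $1<q<2$. {\em Thus the conjecture holds for every integer order in every dimension.} More is true for the orders in the theorem: the potential has no critical point besides the center, and it decreases strictly along every ray from the center. By a different argument, Theorem~\ref{plane} settles the conjecture for all orders when $n=2$, and for all orders and dimensions when $K$ is a body of revolution. We do not settle the case of general bodies when $n\ge 3$ and $q\in(2,n+1)$ is not an integer.

Dual volumes are special cases of the general dual volumes
$$\tV_G(K)=\int_{S^{n-1}}G(\rho_K(u),u)\,du$$
of Gardner, Hug, Weil, Xing, and Ye \cite{GHWXY}, who give formulas, quoted in Section~\ref{prel}, for varying these along Orlicz combinations of two kinds, formed from support functions and from radial functions. A translation of $K$ is a variation of the first kind, and a translation of the polar body $K^*$ is one of the second kind. The vector
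\begin{equation}\label{vector}
\int_{S^{n-1}}\rho_K(u)^{q-1}\,u\,du
\end{equation}
turns out to be the derivative of one general dual volume under the former and of another under the latter. The first fact says that \eqref{vector} vanishes exactly when the origin is a critical point of the potential. The second variational problem is strictly convex, and this lets us deform and approximate bodies while keeping \eqref{vector} equal to zero.

When $k=q-1$ is an integer, the vanishing of \eqref{vector} and the convexity of $1/\rho_K$ are just the conditions under which Guan and Ma \cite{GM} solve the Christoffel-Minkowski problem of order $k$ for the data $\rho_K^k$. We apply their theorem to smooth approximations of long cylinders over $K$ in $\R^{n+1}$, and convert the convexity of the solutions into a linear inequality for the data. This step was suggested by the formula of Goodey and Weil \cite{GW} that expresses the support function of a mean section body through an area measure. For $1<q<2$, the theorem of Guan and Ma is replaced by an argument for a fractional Laplacian, modeled on the constant rank method of Caffarelli and Friedman \cite{CF} and on Kennington's concavity principle \cite{Ken}.

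There is a consequence for Minkowski addition. Lutwak conjectured that $\tV_q^{1/q}$ is concave on origin-symmetric convex bodies for $q\in\{2,\dots,n-1\}$. This was proved by Sadovsky and Zhang \cite{SZ} for $0<q\le n$; see \cite{LWZ} for $q>n$, and \cite{XZ} for $q\le 1$, where symmetry is not needed. Theorem~\ref{BM} removes the symmetry assumption throughout Lutwak's range, provided each body is placed at its radial center.

Section~\ref{prel} collects notation and the results we quote. The two roles of \eqref{vector} are explained in Section~\ref{balanced}, and the linear inequality is proved in Section~\ref{gauss}. Section~\ref{unique} contains the main theorem. Section~\ref{allorders} deals with planar bodies and bodies of revolution, and shows that uniqueness fails for some general dual volumes. Inequalities of Brunn-Minkowski and Minkowski type are derived in Section~\ref{ineq}.

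\section{Preliminaries and Background}\label{prel}

Throughout, $n,N\ge 2$. We write $o$, $e_1,\dots,e_N$, $|\cdot|$, and $\langle\cdot,\cdot\rangle$ for the origin, standard basis, Euclidean norm, and inner product of $\R^N$. The derivative along a vector $e$, not necessarily of unit length, is $\partial_e$, and $\partial_i=\partial_{e_i}$. Homogeneity always refers to positive scalars. Integrals over spheres and boundaries are with respect to Hausdorff measure of the appropriate dimension.

Our reference for convex sets is \cite{Sch}. A {\em convex body} is a compact convex set with interior points, and $\cK_o^N$ is the class of those in $\R^N$ having $o$ as an interior point. If $L\in\cK^N_o$, then $h_L$, $\rho_L$, and $L^*$ denote its support function, radial function, and polar body. At almost all $x\in\partial L$, called {\em regular} points, there is a unique outer unit normal $\nu_L(x)$. The radial projection of $\partial L$ onto $S^{N-1}$ has Jacobian $\langle x,\nu_L(x)\rangle|x|^{-N}$.

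The {\em gauge} of $L\in\cK_o^N$ is $h_{L^*}=1/\rho_L$. Thus a gauge is a convex function that is homogeneous of degree $1$ and positive off $o$. We call a gauge $H$ {\em smooth} if it is $C^\infty$ off $o$ and $\nabla^2H(x)$ is positive definite on $x^\perp$ for $x\neq o$. This means that $L^*$ is of class $C^\infty_+$, so each gauge is a limit of smooth gauges, uniformly on $S^{N-1}$; see \cite[Section~3.4]{Sch}.

\subsection{General dual volumes}
Let $G:(0,\infty)\times S^{N-1}\to\R$ and $G_t=\partial G/\partial t$ be continuous, and let $\tV_G$ be as in Section~\ref{intro}. Let $L\in\cK_o^N$ and $g\in C(S^{N-1})$, and define star bodies $L_\ee$ by $1/\rho_{L_\ee}=1/\rho_L+\ee g$. By \cite[Theorem~4.1(ii) and Remark~5.4]{GHWXY}, with $\varphi(t)=1/t$ there,
\begin{equation}\label{var1}
\frac{d}{d\ee}\tV_G(L_\ee)\Big|_{\ee=0}=-\int_{S^{N-1}}g(u)\,\rho_L(u)^2\,G_t(\rho_L(u),u)\,du.
\end{equation}

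In $\R^n$, the choice $G(t,u)=t^q/n$ gives the {\em $q$th dual volume} $\tV_q$. The {\em dual curvature measure} $\tC_q(K,\cdot)$ of $K\in\cK_o^n$, introduced in \cite{HLYZ}, is the image under $\nu_K$ of the measure $\frac1n\langle x,\nu_K(x)\rangle|x|^{q-n}dx$ on $\partial K$. Its total mass is $\tV_q(K)$. By \cite[Proposition~6.2(ii) and Theorem~5.3]{GHWXY}, it is weakly continuous on $\cK_o^n$, and for $K,L\in\cK_o^n$ and $s>0$,
\begin{equation}\label{var2}
\frac{d}{ds}\tV_q(K+sL)=q\int_{S^{n-1}}\frac{h_L(u)}{h_{K+sL}(u)}\,d\tC_q(K+sL,u).
\end{equation}

\subsection{Gaussian means}
Let $\xi$ be a standard Gaussian vector in $\R^N$. The {\em Gaussian mean} of a locally integrable function $f$ with at most polynomial growth at infinity is the $C^\infty$ function $\bar f(x)=\E f(x+\xi)$. Differentiation of the Gaussian density gives
\begin{equation}\label{ibp}
\partial_e\bar f(x)=\E\big[\langle\xi,e\rangle f(x+\xi)\big],\qquad
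\partial_e^2\bar f(x)=\E\big[(\langle\xi,e\rangle^2-|e|^2)f(x+\xi)\big].
\end{equation}
If $f$ is $C^m$ off $o$ and homogeneous of degree $-\beta$, where $0<\beta<N$, then
\begin{equation}\label{decay}
|\nabla^m\bar f(x)|\le C(N,m,\beta)\,\|f\|_{C^m(S^{N-1})}\,(1+|x|)^{-\beta-m}.
\end{equation}
To see this, use a cutoff function to split $f$ into an integrable function with compact support and a $C^m$ function whose $m$th derivatives are $O((1+|x|)^{-\beta-m})$.

\subsection{The Christoffel-Minkowski problem}
For a symmetric matrix $W$, let $\sigma_k(W)$ be the sum of its principal $k\times k$ minors. If $v$ is the support function of a body of class $C^2_+$, then $\sigma_k(\nabla^2v)$ is, on the unit sphere, the $k$th elementary symmetric function of the principal radii of curvature. We need the following case of the theorem of Guan and Ma \cite[Theorem~1.3]{GM}.

\begin{proposition}\label{GuanMa}
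Let $k\in\{1,\dots,N-2\}$. Let $H_\lambda$, $0\le\lambda\le1$, be smooth gauges on $\R^N$, depending smoothly on $\lambda$, such that $H_0=|\cdot|$ and $\int_{S^{N-1}}H_\lambda(u)^{-k}u\,du=o$ for each $\lambda$. Then there is a convex body whose support function $v$ is $C^3$ off $o$ and satisfies $\sigma_k(\nabla^2v)=H_1^{-k}$ on $S^{N-1}$.
\end{proposition}

Both sides of the equation are homogeneous of degree $-k$, so it holds on $\R^N\setminus\{o\}$.

\section{Riesz potentials and balanced gauges}\label{balanced}

\begin{definition}
{\rm Let $\beta>0$. A gauge $H$ on $\R^N$ is {\em $\beta$-balanced} if
$$\int_{S^{N-1}}H(u)^{-\beta}\,u\,du=o.$$}
\end{definition}

If $\beta<N+1$, polar coordinates show that this is equivalent to $\E[H(\xi)^{-\beta}\xi]=o$.

The facts in the first lemma are standard; compare \cite{OH1}.

\begin{lemma}\label{basic}
Let $K$ be a convex body in $\R^n$, let $q>1$, and let $U=U_q(K,\cdot)$.

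\noindent{\rm(i)} $U$ is $C^1$ on $\R^n$ and real analytic off $\partial K$, and
\begin{equation}\label{force}
\nabla U(z)=\int_K(x-z)\,|x-z|^{q-n-2}\,dx.
\end{equation}

\noindent{\rm(ii)} If $u\in S^{n-1}$ and $\langle x-z,u\rangle\le0$ for $x\in K$, then $\partial_uU(z)<0$. The function $U$ attains its maximum, and all its critical points lie in $\inte K$.

\noindent{\rm(iii)} If $K\in\cK_o^n$, then $\nabla U(o)=o$ if and only if the gauge of $K$ is $(q-1)$-balanced.
\end{lemma}

\begin{proof}
Since $q>1$, the function $\nabla\phi_q(x)=-x|x|^{q-n-2}$ is locally integrable and is the weak gradient of $\phi_q$. Hence $U$ is $C^1$ and \eqref{force} holds. For $z\notin\partial K$, the divergence theorem gives
\begin{equation}\label{force2}
\nabla U(z)=-\int_{\partial K}\phi_q(x-z)\,\nu_K(x)\,dx,
\end{equation}
which is real analytic in $z$. This proves (i).

The first claim in (ii) follows from \eqref{force}, and it applies, for a suitable $u$, to each $z\notin\inte K$. If $q<n$, then $U>0$ and $U\to0$ at infinity, while if $q\ge n$, then $U\to-\infty$ at infinity. So the maximum is attained.

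For (iii), polar coordinates in \eqref{force} show that $(q-1)\nabla U(o)$ is the vector \eqref{vector}.
\end{proof}

Next we translate the polar body. The point $y$ in the following lemma is an entropy point of that body in the sense of Guan and Ni \cite{GN} and Andrews, Guan, and Ni \cite{AGN}, and the reflection argument in the proof is theirs.

\begin{lemma}\label{recenter}
Let $\beta>0$ and let $H$ be a smooth gauge on $\R^N$.

\noindent{\rm(i)} There is a unique $y\in\R^N$ such that $H-\langle y,\cdot\rangle$ is a $\beta$-balanced gauge.

\noindent{\rm(ii)} If $H$ is $\beta$-balanced, there are smooth $\beta$-balanced gauges $H_\lambda$, $0\le\lambda\le1$, depending smoothly on $\lambda$, with $H_0=|\cdot|$ and $H_1=H$.
\end{lemma}

\begin{proof}
(i) Let $H$ be the gauge of $L$. The function $H^y=H-\langle y,\cdot\rangle=h_{L^*-y}$ is a gauge precisely when $y\in\inte L^*$. Choose $G=G(t)$ with $G_t=t^{\beta-2}$, and let $\Psi(y)=\tV_G((L^*-y)^*)$ for such $y$. By \eqref{var1} and a further differentiation,
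$$\nabla\Psi(y)=\int_{S^{N-1}}H^y(u)^{-\beta}u\,du,\qquad
\nabla^2\Psi(y)=\beta\int_{S^{N-1}}H^y(u)^{-\beta-1}\,u\otimes u\,du.$$
Thus $\Psi$ has a positive definite Hessian, and it is enough to show that $\Psi$ attains its infimum. The infimum is finite, since $G$ is increasing and the functions $H^y$ are uniformly bounded on $S^{N-1}$.

If it is not attained, some minimizing sequence converges to a point $y_0\in\partial L^*$. Let $u_0$ be the outer unit normal of $L^*$ at $y_0$, and let $y_s=y_0-su_0$, which lies in $\inte L^*$ for small $s>0$. Applying convexity along the minimizing sequence and passing to the limit, we get
$$\Psi(y_{\theta s})\le(1-\theta)\inf\Psi+\theta\Psi(y_s)\le\Psi(y_s)$$
for $0<\theta<1$. So $\Psi(y_s)$ is nondecreasing in $s$.

On the other hand, let $u'=u-2\langle u,u_0\rangle u_0$. Then
$$-\frac{d}{ds}\Psi(y_s)=\int_{\{u\in S^{N-1}:\,\langle u,u_0\rangle>0\}}\langle u,u_0\rangle\big(H^{y_s}(u)^{-\beta}-H^{y_s}(u')^{-\beta}\big)\,du.$$
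As $s$ decreases to $0$, the first term in parentheses increases to $H^{y_0}(u)^{-\beta}$. The second converges uniformly to $H^{y_0}(u')^{-\beta}$, because $u_0$ is the only zero of $H^{y_0}$ on $S^{N-1}$. Since $\langle p,u_0\rangle\le0$ for $p\in L^*-y_0$, we have $H^{y_0}(u')\ge H^{y_0}(u)$ on the domain of integration, with strict inequality near $u_0$. The integral therefore has a limit in $(0,\infty]$, a contradiction.

(ii) Let $y(\lambda)$ be the point that (i) assigns to the smooth gauge $(1-\lambda)|\cdot|+\lambda H$. By uniqueness and the implicit function theorem, it is a smooth function of $\lambda$, and $y(0)=y(1)=o$. Take $H_\lambda=(1-\lambda)|\cdot|+\lambda H-\langle y(\lambda),\cdot\rangle$.
\end{proof}

\section{An inequality for Gaussian means}\label{gauss}

The aim of this section is Theorem~\ref{key}. One lemma is needed for integer exponents and two for fractional ones. The first identity in \eqref{div} below is the familiar fact that Newton tensors are divergence free \cite{Rei}.

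\begin{lemma}\label{minors}
Let $k\in\{1,\dots,N-2\}$. Let $v:\R^N\to\R$ be convex, homogeneous of degree $1$, and $C^3$ off $o$, and let $f=\sigma_k(\nabla^2v)$. Then for $x,e\in\R^N$ and $R>0$,
$$\int_0^R\partial_e^2\bar f(rx)\,dr\le0.$$
\end{lemma}

\begin{proof}
For fixed vectors $a_i,b_j\in\R^N$, consider the function
$$[a_1,\dots,a_k\,|\,b_1,\dots,b_k]=\det\big(\partial_{a_i}\partial_{b_j}v\big)_{i,j=1}^k$$
on $\R^N\setminus\{o\}$. It is the value at $(a_1,\dots,a_k)$ of the form $d(\partial_{b_1}v)\wedge\dots\wedge d(\partial_{b_k}v)$. As this form is closed, for $c\in\R^N$ and $B=(b_1,\dots,b_k)$ we have
\begin{equation}\label{closed}
\partial_c[a_1,\dots,a_k\,|\,B]=\sum_{i=1}^k\partial_{a_i}[a_1,\dots,a_{i-1},c,a_{i+1},\dots,a_k\,|\,B].
\end{equation}
In the following sums, $A$ runs over all ordered tuples of standard basis vectors of the appropriate length. We have $f=\frac1{k!}\sum_A[A\,|\,A]$, and we define multilinear forms $S$ and $T$ by
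\begin{align*}
S(a;b)&=\frac1{(k-1)!}\sum_A[a,A\,|\,b,A],\\
T(a,a';b,b')&=\frac1{(k-2)!}\sum_A[a,a',A\,|\,b,b',A],
\end{align*}
with $T=0$ if $k=1$. A subscript will indicate the point at which a form is evaluated.

The form $S$ is symmetric. Since $\nabla^2v$ is positive semidefinite, $S(a;a)$ and $T(a,a';a,a')$ are sums of Gram determinants and so are nonnegative. Since $\nabla^2v(x)x=o$, we also have
\begin{equation}\label{radial}
S_x(a;x)=0\qquad\text{and}\qquad T_x(a,a';b,x)=0.
\end{equation}
Apply \eqref{closed} to $[A\,|\,A]$ and to $[e,A\,|\,e,A]$ and sum over $A$. Each position in $A$ makes the same contribution to the sum, so
\begin{equation}\label{div}
\partial_cf=\sum_{i=1}^N\partial_iS(c;e_i),\qquad
\partial_cS(e;e)=\partial_eS(c;e)+\sum_{i=1}^N\partial_iT(e,c;e,e_i).
\end{equation}

The function $f$ and the coefficients of $S$ and $T$ are $C^1$ off $o$ and homogeneous of degree $-k$. As $k+1<N$, they belong to $W^{1,1}_{\rm loc}(\R^N)$, and hence \eqref{div} also holds for the Gaussian means $\bar f$, $\bar S$, and $\bar T$. By \eqref{ibp} and \eqref{radial},
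$$\sum_{i=1}^N(\partial_i\bar S)_x(c;e_i)=\E\,S_{x+\xi}(c;\xi)=-\bar S_x(c;x),$$
and in the same way $\sum_i(\partial_i\bar T)_x(e,c;e,e_i)=-\bar T_x(e,c;e,x)$. Thus \eqref{div} yields
$$\partial_e\bar f(x)=-\bar S_x(e;x),\qquad
(\partial_e\bar S)_x(c;e)=(\partial_c\bar S)_x(e;e)+\bar T_x(e,c;e,x).$$
Let $Q(x)=\bar S_x(e;e)\ge0$. Differentiating the first of these equations along $e$, and then using the second with $c=x$, we obtain
$$\partial_e^2\bar f(x)=-Q(x)-\langle\nabla Q(x),x\rangle-\bar T_x(e,x;e,x)\le-Q(x)-\langle\nabla Q(x),x\rangle.$$
Consequently $\partial_e^2\bar f(rx)\le-\frac{d}{dr}\big(rQ(rx)\big)$, and the integral in the lemma is at most $-RQ(Rx)\le0$.
\end{proof}

In the next two lemmas, $0<\beta<1$, $H$ is a smooth $\beta$-balanced gauge on $\R^N$, and $f=H^{-\beta}$. By \eqref{ibp}, $\nabla\bar f(o)=o$, so we may define
\begin{equation}\label{wdef}
w(x)=\int_0^\infty\frac{\bar f(o)-\bar f(rx)}{r^2}\,dr.
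\end{equation}
This function is homogeneous of degree $1$. In view of \eqref{decay}, it is $C^\infty$ off $o$, with
\begin{equation}\label{hessw}
\nabla^2w(x)=-\int_0^\infty\nabla^2\bar f(rx)\,dr.
\end{equation}
In particular, $w$ is Lipschitz and belongs to $W^{2,1}_{\rm loc}(\R^N)$.

For $\tau\in\R$, let $w(x,\tau)=\E\,w(x+\tau\xi)$. This extension is even in $\tau$, homogeneous of degree $1$, and $C^\infty$ on $\R^{N+1}\setminus\{o\}$. (Near a point $(x_0,0)$ with $x_0\neq o$, write $w$ as a $C^\infty$ function with compact support plus a function vanishing near $x_0$. The contribution of the latter vanishes to infinite order at $\tau=0$.)

\begin{lemma}\label{invert}
There is a constant $c_\beta>0$ such that for $x\neq o$,
\begin{equation}\label{frac}
\int_0^\infty\frac{w(x,\tau)-w(x)}{\tau^{2+\beta}}\,d\tau=c_\beta f(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_sf(x)=\E f(x+\sqrt s\,\xi)=s^{-\beta/2}\bar f(x/\sqrt s)$, so that $\partial_sP_sf=\frac12\Delta P_sf$. By \eqref{decay}, $|\Delta P_sf(x)|\le C(s+|x|^2)^{-1-\beta/2}$, which justifies the two applications of Fubini's theorem below. Taking the trace in \eqref{hessw} and substituting $s=r^{-2}$, we get
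$$\Delta w=-\frac12\int_0^\infty s^{(\beta-1)/2}\Delta P_sf\,ds,$$
and hence
$$P_t\Delta w=-\frac12\int_0^\infty s^{(\beta-1)/2}\Delta P_{s+t}f\,ds.$$
The number $b=\int_0^1\theta^{(\beta-1)/2}(1-\theta)^{-(\beta+1)/2}d\theta$ is finite because $\beta<1$, and
$$\int_0^\infty t^{-(\beta+1)/2}P_t\Delta w(x)\,dt=-b\int_0^\infty\partial_sP_sf(x)\,ds=bf(x).$$
Now $w(x,\tau)-w(x)$ is $O(\tau^2)$ as $\tau\to0$ and $O(\tau)$ as $\tau\to\infty$, and its derivative in $\tau$ is $\tau P_{\tau^2}\Delta w(x)$. Integration by parts and the substitution $t=\tau^2$ give \eqref{frac} with $c_\beta=b/(2+2\beta)$.
\end{proof}

\begin{lemma}\label{rank}
If $w$ is convex, then $\nabla^2w(x)$ is positive definite on $x^\perp$ for $x\neq o$.
\end{lemma}

\begin{proof}
Suppose that $\partial_e^2w(x)=0$, where $x\neq o$ and $o\neq e\in x^\perp$. Since $H$ is a smooth gauge,
$$H(x+te)=H(x)\big(1+\alpha t+\delta t^2+O(|t|^3)\big)$$
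for some $\alpha\in\R$ and $\delta>0$. For small $|t|$ and $\tau>0$, let
$$D(t,\tau)=w\big(x+te,(1+\alpha t)\tau\big)-w(x+te).$$
By \eqref{frac} and a change of variable,
\begin{align*}
\int_0^\infty\frac{D(t,\tau)}{\tau^{2+\beta}}\,d\tau&=c_\beta(1+\alpha t)^{1+\beta}H(x+te)^{-\beta}\\
&=c_\beta f(x)\big(1+\alpha t-\beta\delta t^2+O(|t|^3)\big).
\end{align*}
So the second derivative of the integral at $t=0$ is negative.

The properties of the extension listed before Lemma~\ref{invert} show that $D$, $\partial_tD$, and $\partial_t^2D$ are $O(\tau^2)$ as $\tau\to0$ and $O(\tau)$ as $\tau\to\infty$, uniformly for small $|t|$. We may therefore differentiate twice under the integral sign. But the extension is an average of convex functions of $(x,\tau)$, and $\partial_e^2w(x)=0$. Hence $\partial_t^2D(0,\tau)\ge0$ for all $\tau>0$, a contradiction.
\end{proof}

\begin{theorem}\label{key}
Let $0<\beta<1$ or $\beta\in\{1,\dots,N-2\}$. If $H$ is a smooth $\beta$-balanced gauge on $\R^N$ and $f=H^{-\beta}$, then for $x,e\in\R^N$ with $x\neq o$,
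\begin{equation}\label{keyineq}
\int_0^\infty\partial_e^2\bar f(rx)\,dr\le0.
\end{equation}
\end{theorem}

\begin{proof}
The integral converges by \eqref{decay}. Let $H_\lambda$ be as in Lemma~\ref{recenter}(ii). If $\beta=k$ is an integer, Proposition~\ref{GuanMa} shows that $f=\sigma_k(\nabla^2v)$ for a function $v$ to which Lemma~\ref{minors} applies, and we let $R\to\infty$.

Suppose that $0<\beta<1$, and define $w_\lambda$ by \eqref{wdef} with $H_\lambda$ in place of $H$. By \eqref{decay} and \eqref{hessw}, $\nabla^2w_\lambda(u)$ is continuous in $(\lambda,u)\in[0,1]\times S^{N-1}$. Let $\Lambda$ be the set of $\lambda\in[0,1]$ such that $\nabla^2w_\lambda(u)$ is positive definite on $u^\perp$ for all $u\in S^{N-1}$. Then $\Lambda$ is relatively open. If $\lambda$ is in its closure, then $w_\lambda$ is convex on each line missing $o$, and hence on $\R^N$ by continuity. So $\lambda\in\Lambda$ by Lemma~\ref{rank}.

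By symmetry, $w_0=c|\cdot|$ for some $c\in\R$, and $c>0$ by \eqref{frac} and Jensen's inequality. Thus $0\in\Lambda$, and therefore $\Lambda=[0,1]$. In particular $w_1$ is convex, which by \eqref{hessw} is \eqref{keyineq}.
\end{proof}

\section{Uniqueness of radial centers}\label{unique}

We now apply Theorem~\ref{key} with $N=n+1$. In this section, $\xi$ is a standard Gaussian vector in $\R^n$, $\gamma$ is its density, and $\xi_0$ is an independent standard Gaussian variable. For a function of $x\in\R^n$ and a real variable, $\partial_z$ and $\nabla$ act on $x$.

\begin{lemma}\label{cylinder}
Let $0<\beta<1$ or $\beta\in\{1,\dots,n-1\}$, let $h$ be a $\beta$-balanced gauge on $\R^n$, not necessarily smooth, and for $r>0$ let
$$\Phi(x,r)=\E\big[\max\{h(x+\xi),r\}^{-\beta}\big].$$
Then $\int_0^\infty\partial_z^2\Phi(rz,r)\,dr\le0$ for $z\in\R^n$.
\end{lemma}

\begin{proof}
Choose smooth gauges $h_j$ on $\R^{n+1}$ that converge, uniformly on $S^n$, to the gauge $\max\{h(x),|r|\}$. After averaging $h_j(x,r)$ and $h_j(x,-r)$, we may assume that they are even in $r$. There is a $c>0$ such that $h_j(x,r)\ge2c\,|(x,r)|$ for all $j$.

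We first restore the balance. For $y\in\R^n$ with $|y|\le c$, let
\begin{align*}
B_j(y)&=\E\big[\big(h_j(\xi,\xi_0/j)-\langle y,\xi\rangle\big)^{-\beta}\xi\big],\\
B(y)&=\E\big[\big(h(\xi)-\langle y,\xi\rangle\big)^{-\beta}\xi\big].
\end{align*}
The integrands are bounded by the integrable function $c^{-\beta}|\xi|^{1-\beta}$. By dominated convergence, these maps are continuous and $B_j\to B$ uniformly. Since $B(o)=o$, for $y\neq o$ we have
$$\langle B(y),y\rangle=\E\big[\langle y,\xi\rangle\big((h(\xi)-\langle y,\xi\rangle)^{-\beta}-h(\xi)^{-\beta}\big)\big]>0.$$
So if $0<\delta\le c$ and $j$ is large, then $\langle B_j(y),y\rangle>0$ for $|y|=\delta$, and by Brouwer's theorem $B_j$ has a zero with $|y|<\delta$. Discarding finitely many $j$, we obtain $y_j\to o$ with $|y_j|\le c$ and $B_j(y_j)=o$. Then
$$H_j(x,t)=h_j(x,t/j)-\langle y_j,x\rangle$$
is a smooth gauge on $\R^{n+1}$. It is $\beta$-balanced, since $B_j(y_j)=o$ and $H_j$ is even in $t$.

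Let
$$f_j(x,r)=\big(h_j(x,r)-\langle y_j,x\rangle\big)^{-\beta},\qquad \Phi_j(x,r)=\E f_j(x+\xi,r+\xi_0/j).$$
Then $\Phi_j(x,r)$ is the Gaussian mean of $H_j^{-\beta}$ at $(x,jr)$. Theorem~\ref{key}, applied at the point $(z,j)$ with the direction $(z,0)$, gives
\begin{equation}\label{approx}
\int_0^\infty\partial_z^2\Phi_j(rz,r)\,dr\le0.
\end{equation}

It remains to let $j\to\infty$. With $p(\xi)=\langle\xi,z\rangle^2-|z|^2$, we have by \eqref{ibp} that
$$\partial_z^2\Phi_j(x,r)=\E\big[p(\xi)f_j(x+\xi,r+\xi_0/j)\big].$$
Below, $C$ denotes constants independent of $j$, $x$, and $r$. We have $f_j(x,r)\le c^{-\beta}|x|^{-\beta}$, and $\E\big[|p(\xi)|\,|x+\xi|^{-\beta}\big]\le C$ because $\beta<n$. It follows that $\partial_z^2\Phi_j\to\partial_z^2\Phi$ pointwise for $r>0$, and that for all $s\in\R$,
\begin{equation}\label{b1}
\big|\E\big[p(\xi)f_j(x+\xi,s)\big]\big|\le C.
\end{equation}
The gauges $h_j$ are uniformly Lipschitz, so $|\nabla f_j(\cdot,s)|\le Cs^{-\beta-1}$ for $s>0$. As $\E p(\xi)=0$, we may subtract $f_j(x,s)$ from $f_j(x+\xi,s)$ in \eqref{b1}, and the bound there improves to $Cs^{-\beta-1}$. Using the improved bound when $|\xi_0|\le r/2$, and \eqref{b1} otherwise, we get
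$$|\partial_z^2\Phi_j(x,r)|\le C\min\big\{1,\ r^{-\beta-1}+e^{-r^2/8}\big\}.$$
The dominated convergence theorem can therefore be applied in \eqref{approx}.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a convex body in $\R^n$ and let $1<q<2$ or $q\in\{2,\dots,n\}$. Then $U_q(K,\cdot)$ has exactly one critical point $c_q(K)$ in $\R^n$. It lies in $\inte K$ and is the unique radial center of order $q$ of $K$. Moreover, for $u\in S^{n-1}$, the function $r\mapsto U_q(K,c_q(K)+ru)$ is strictly decreasing on $[0,\infty)$.
\end{theorem}

\begin{proof}
Let $U=U_q(K,\cdot)$ and $\beta=q-1$. By Lemma~\ref{basic}(ii), critical points exist and lie in $\inte K$. Take any one of them and translate $K$ so that it is $o$. It suffices to prove that $U$ decreases strictly along each ray from $o$, for then every critical point is a strict global maximum.

By Lemma~\ref{basic}(iii), the gauge $h$ of $K$ is $\beta$-balanced. Let $\Phi$ be as in Lemma~\ref{cylinder}, and for $s>0$ let
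$$\Gamma(x,s)=\E\,1_{sK}(x+\xi)=\int_{sK}\gamma(y-x)\,dy.$$
Since $\max\{h,r\}^{-\beta}=\beta\int_r^\infty1_{sK}\,s^{-\beta-1}ds$, and the derivatives of $\Gamma$ in $x$ are bounded,
\begin{equation}\label{layer}
\partial_z^2\Phi(x,r)=\beta\int_r^\infty\partial_z^2\Gamma(x,s)\,s^{-\beta-1}\,ds.
\end{equation}

Fix $z\neq o$. We claim that, with $C$ independent of $s$,
\begin{equation}\label{fub}
\int_0^s|\partial_z^2\Gamma(rz,s)|\,dr\le C\min\{s^{n+1},1\}.
\end{equation}
The first bound holds because $|\partial_z^2\Gamma(\cdot,s)|$ is at most a constant times the volume of $sK$. For the second, slice $sK$ by the lines parallel to $z$. This expresses $r\mapsto\Gamma(rz,s)$ as an average, over a Gaussian measure on $z^\perp$, of functions $r\mapsto\int_a^b\gamma_1(t-r|z|)\,dt$, where $\gamma_1$ is the standard Gaussian density on $\R$. The second derivative of each of these has $L^1$ norm at most $2|z|\,\|\gamma_1'\|_1$.

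As $0<\beta<n$, \eqref{fub} allows us to insert \eqref{layer} in Lemma~\ref{cylinder} and change the order of integration. This gives
\begin{equation}\label{almost}
\begin{split}
0&\ge\int_0^\infty s^{-\beta-1}\int_0^s\partial_z^2\Gamma(rz,s)\,dr\,ds\\
&=\int_0^\infty s^{-\beta-1}\big\langle\nabla\Gamma(sz,s)-\nabla\Gamma(o,s),z\big\rangle\,ds.
\end{split}
\end{equation}
For every $z'\in\R^n$, we have $\nabla\Gamma(sz',s)=s^{n+1}\int_K(x-z')\,\gamma(s(x-z'))\,dx$. Also, $\int_0^\infty s^{n-\beta}\gamma(sy)\,ds=a|y|^{q-n-2}$ for $y\neq o$, where $a=a(n,q)>0$. By Fubini's theorem and \eqref{force},
$$\int_0^\infty s^{-\beta-1}\nabla\Gamma(sz',s)\,ds=a\nabla U(z').$$
Taking $z'=z$ and $z'=o$, and recalling that $\nabla U(o)=o$, we see that \eqref{almost} reads
$$\langle\nabla U(z),z\rangle\le0.$$
Hence $r\mapsto U(ru)$ is nonincreasing on $[0,\infty)$ for $u\in S^{n-1}$, and $U(o)=\max U$.

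Suppose that this function is constant on some interval. By analyticity, it is then constant on $[0,\rho_K(u)]$ or on $[\rho_K(u),\infty)$. In the first case $U$ attains its maximum at a point of $\partial K$, contrary to Lemma~\ref{basic}(ii). The second case is excluded by the behavior of $U$ at infinity noted in the proof of that lemma.
\end{proof}

Together with the known results for $q\le1$ and $q\ge n+1$, Theorem~\ref{main} proves the conjecture for all integers $q$ and for all $q\le 2$. The first part of the next corollary says that $c_q$ is a continuous selector of the kind sought in \cite{Mos}.

\begin{corollary}\label{selector}
{\rm(i)} For $q$ as in Theorem~\ref{main}, the map $K\mapsto c_q(K)$ is continuous on convex bodies and commutes with similarities.

\noindent{\rm(ii)} Let $i\in\{2,\dots,n-1\}$. The average $i$-dimensional volume of the sections of a convex body $K$ by the $i$-dimensional planes through $z$ is largest for $z=c_i(K)$ and for no other $z$.
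\end{corollary}

\begin{proof}
If $K_j\to K$, then $U_q(K_j,\cdot)\to U_q(K,\cdot)$ locally uniformly. So each limit point of the bounded sequence $c_q(K_j)$ maximizes $U_q(K,\cdot)$ and equals $c_q(K)$. By \eqref{force}, similarities take critical points to critical points. This proves (i). In polar coordinates about $z$, the average in (ii) is seen to be a positive constant multiple of $U_i(K,z)$.
\end{proof}

\section{Arbitrary orders and general dual volumes}\label{allorders}

For arbitrary $q>1$, the vanishing of \eqref{vector} still restricts the Hessian of the potential.

\begin{lemma}\label{trace}
Let $q>1$ and $K\in\cK_o^n$, and suppose that $o$ is a critical point of $U=U_q(K,\cdot)$. Then each eigenvalue of $M=-\nabla^2U(o)$ is strictly less than $\tr M$.
\end{lemma}

\begin{proof}
For regular $x\in\partial K$, let $y(x)=\nu_K(x)/\langle x,\nu_K(x)\rangle$. This is the only point $y\in K^*$ with $\langle x,y\rangle=1$. Let $d\mu(x)=\langle x,\nu_K(x)\rangle|x|^{q-n-2}dx$ on $\partial K$. Differentiating \eqref{force2}, we find that for $e\in\R^n$,
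\begin{equation}\label{Mformula}
Me=\int_{\partial K}\langle y(x),e\rangle\,x\,d\mu(x),\qquad\text{so that}\qquad\tr M=\mu(\partial K).
\end{equation}
Radial projection shows that $\int_{\partial K}x\,d\mu(x)$ is the vector \eqref{vector}, which is zero.

Let $Me=\lambda e$ with $e\neq o$. Let $a_+>a_-$ be the maximum and minimum of $\langle\cdot,e\rangle$ on $K^*$, attained at $y_+$ and $y_-$, and let $a(x)=\langle y(x),e\rangle$. Then
\begin{multline*}
\int_{\partial K}\Big((1-\langle x,y_+\rangle)(a(x)-a_-)+(1-\langle x,y_-\rangle)(a_+-a(x))\Big)\,d\mu(x)\\
=(a_+-a_-)\,\tr M-\langle Me,y_+-y_-\rangle=(a_+-a_-)(\tr M-\lambda).
\end{multline*}
The integrand is nonnegative, and it is positive unless $y(x)\in\{y_+,y_-\}$. Since the surface area measure of $K$ is not concentrated on two directions, the integral is positive.
\end{proof}

For bodies of revolution, uniqueness under additional hypotheses was obtained in \cite{Sak1}.

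\begin{theorem}\label{plane}
Let $q>1$, and let $K$ be a convex body in $\R^2$ or a convex body of revolution in $\R^n$, $n\ge3$. Then $U_q(K,\cdot)$ has exactly one critical point, and its Hessian there is negative definite. In particular, $K$ has a unique radial center of order $q$.
\end{theorem}

\begin{proof}
Let $U=U_q(K,\cdot)$. We first show that $M=-\nabla^2U$ is positive definite at each critical point. If $n=2$, this is Lemma~\ref{trace}, because the trace minus one eigenvalue is the other.

Suppose that $K$ is a body of revolution whose axis has direction $e\in S^{n-1}$. If $z$ is not on the axis, there is a hyperplane of symmetry of $K$ missing $z$. Let $u$ be its unit normal pointing toward $z$. Each chord of $K$ parallel to $u$ has its midpoint in the hyperplane, so integrating first along these chords in \eqref{force}, we get $\partial_uU(z)<0$. Thus each critical point lies on the axis, and we may take the one under consideration to be $o$.

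By symmetry, $Me=\lambda e$ for some $\lambda$, and $M$ is a multiple $\lambda'$ of the identity on $e^\perp$. Lemma~\ref{trace} gives $(n-1)\lambda'=\tr M-\lambda>0$. If $h$ is the gauge of $K$, then $y(x)=\nabla h(x)$ in \eqref{Mformula}. As \eqref{vector} vanishes, for any $b\in\R$ we have
$$\lambda=\int_{S^{n-1}}\langle u,e\rangle\,(\partial_eh(u)-b)\,\rho_K(u)^{q-1}\,du.$$
Now $\partial_eh$ is homogeneous of degree $0$ and nondecreasing along lines in the direction $e$. By symmetry, it is therefore a nondecreasing function of $\langle u,e\rangle$ on $S^{n-1}$, negative near $-e$ and positive near $e$. Choosing $b$ between its one-sided limits at $\langle u,e\rangle=0$, we get $\lambda>0$.

Finally, fix $z_0\in\inte K$. If $z\in\partial K$ and $u$ is an outer unit normal at $z$, then both $-\nabla U(z)$ and $z-z_0$ have positive inner product with $u$, by Lemma~\ref{basic}(ii). So $-\nabla U$ has Brouwer degree $1$ on $\inte K$ with respect to $o$. Each of its zeros is nondegenerate and has index $1$, so there is exactly one.
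\end{proof}

One can ask the same question for the general dual volumes $\int_{K-z}\phi(x)\,dx$ of \cite[Section~3]{GHWXY}, where $\phi$ is any strictly decreasing function of $|x|$. This is the setting of \cite{Sak1}. Here convexity of $K$ is not enough.

\begin{proposition}\label{example}
There are $n\ge2$, a convex polytope $K$ in $\R^n$, and $a,b,s,t>0$ such that for $\phi(x)=ae^{-|x|^2/s}+be^{-|x|^2/t}$, the function $z\mapsto\int_{K-z}\phi(x)\,dx$ has at least two maximum points.
\end{proposition}

\begin{proof}
Let $T\subset\R^2$ be a triangle that is not equilateral. Let $v_s(z)$ be $\int_Te^{-|x-z|^2/s}dx$ divided by its maximum over $z$. The function $v_s$ is log-concave by Pr\'ekopa's theorem, is real analytic, and tends to $0$ at infinity. Hence it has a unique maximum point $z_s$, which lies in $\inte T$ as in Lemma~\ref{basic}(ii).

Suppose that $z_s=z$ for all $s$. Then $\int_T(x-z)e^{-|x-z|^2/s}dx=o$ for all $s$. By the injectivity of the Laplace transform, $\int_{S^1}1_T(z+ru)\,u\,du=o$ for almost all $r>0$. For $r$ slightly larger than the distance from $z$ to $\partial T$, this integral is a nonzero multiple of the sum of the outer unit normals of the sides nearest to $z$. That sum is not zero, by the choice of $T$. So there are $s$ and $t$ with $z_s\neq z_t$, and then $c=\max(v_sv_t)<1$.

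Choose $m$ with $c^m<1/16$, and let $K=T^m\subset\R^{2m}$. For $z=(z^1,\dots,z^m)$, let $A(z)=\prod_iv_s(z^i)$ and $B(z)=\prod_iv_t(z^i)$. For $\theta\in[0,1]$, the function $(1-\theta)A+\theta B$ has maximum at least $1/2$, attained only in $K$, and it is less than $1/4$ where $A=B$. Consider the set of $\theta$ for which it has a maximum point in $\{A\ge B\}$, and the corresponding set for $\{A\le B\}$. These sets are closed and cover $[0,1]$. The first contains $0$ but not $1$, and the second contains $1$ but not $0$. They therefore share some $\theta\in(0,1)$, for which the function has the required form and two distinct maximum points.
\end{proof}

\section{Brunn-Minkowski and Minkowski inequalities for dual volumes}\label{ineq}

Throughout this section, $1<q<2$ or $q\in\{2,\dots,n-1\}$. For a convex body $K$ in $\R^n$, let
$$\hV_q(K)=\tV_q(K-c_q(K))=\max_{z\in\R^n}\ \frac qn\int_K|x-z|^{q-n}\,dx.$$
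The functional $\hV_q$ is continuous, invariant under translations, and homogeneous of degree $q$. If $K$ is origin symmetric, then $c_q(K)=o$ and $\hV_q(K)=\tV_q(K)$. For such bodies the following result is due to Sadovsky and Zhang \cite{SZ}, whose proof is quite different.

\begin{theorem}\label{BM}
If $K$ and $L$ are convex bodies in $\R^n$, then
$$\hV_q(K+L)^{1/q}\ge\hV_q(K)^{1/q}+\hV_q(L)^{1/q}.$$
\end{theorem}

\begin{proof}
Let $K_t=(1-t)K+tL$ for $0\le t\le1$, and $K_t=\emptyset$ otherwise. By the usual rescaling, it suffices to prove that
\begin{equation}\label{quasi}
\hV_q(K_t)\ge\min\{\hV_q(K),\hV_q(L)\}
\end{equation}
for $0<t<1$. For $j\in\mathbb{N}$, let $U^j$ be the potential of order $q$ in $\R^{n+1}$ of the convex body $C_j=\{(x,jt):0\le t\le1,\ x\in K_t\}$. Then
$$(n+1-q)\,U^j(z,jt)=\int_{\R}\int_{\R^n}1_{K_{t+s/j}}(z+x)\,(|x|^2+s^2)^{(q-n-1)/2}\,dx\,ds.$$
Since $0<q<n$, the kernel is integrable over $\{|x|\le R\}\times\R$ for each $R$, and its integral in $s$ is a constant multiple of $|x|^{q-n}$. By dominated convergence, there is an $a=a(n,q)>0$ such that
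\begin{equation}\label{limit}
U^j(z_j,jt)\to a\,\frac qn\int_{K_t}|x-z|^{q-n}\,dx
\end{equation}
whenever $0<t<1$ and $z_j\to z$.

Let $0<t_0<t<t_1<1$ and let $p_{ij}=(c_q(K_{t_i}),jt_i)\in C_j$, $i=0,1$. One of the segments joining $c_q(C_j)$ to $p_{0j}$ and $p_{1j}$ contains a point $(z_j,jt)$, where necessarily $z_j\in K_t$. By Theorem~\ref{main} in $\R^{n+1}$,
$$U^j(z_j,jt)\ge\min\{U^j(p_{0j}),U^j(p_{1j})\}.$$
Passing to a subsequence along which $z_j$ converges and using \eqref{limit}, we obtain $\hV_q(K_t)\ge\min\{\hV_q(K_{t_0}),\hV_q(K_{t_1})\}$. Now let $t_0\to0$ and $t_1\to1$ to get \eqref{quasi}.
\end{proof}

Equality holds for homothetic bodies; we have not determined whether there are other cases. We end with the corresponding Orlicz-Minkowski inequality, in which only one of the bodies has to be centered.

\begin{corollary}\label{Mink}
Let $K,L\in\cK_o^n$ and suppose that $c_q(K)=o$. If $\varphi:(0,\infty)\to(0,\infty)$ is increasing and convex, then
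$$\int_{S^{n-1}}\varphi\!\left(\frac{h_L(u)}{h_K(u)}\right)d\tC_q(K,u)\ge\tV_q(K)\,\varphi\!\left(\left(\frac{\tV_q(L)}{\tV_q(K)}\right)^{1/q}\right).$$
\end{corollary}

\begin{proof}
By Jensen's inequality, we may assume that $\varphi(t)=t$. Let $z_\ee=c_q(K+\ee L)$. By Corollary~\ref{selector}(i), $z_\ee\to o$ as $\ee\to0^+$. For small $\ee>0$, Theorem~\ref{BM} and the inequalities $\hV_q(L)\ge\tV_q(L)$ and $\tV_q(K)\ge\tV_q(K-z_\ee)$ give
$$\big(\tV_q(K)^{1/q}+\ee\tV_q(L)^{1/q}\big)^q-\tV_q(K)\le\tV_q(K-z_\ee+\ee L)-\tV_q(K-z_\ee).$$
By \eqref{var2} and the mean value theorem, the right-hand side equals
$$\ee q\int_{S^{n-1}}\frac{h_L(u)}{h_{M_\ee}(u)}\,d\tC_q(M_\ee,u),$$
where $M_\ee=K-z_\ee+s_\ee L$ for some $s_\ee\in(0,\ee)$. Divide by $\ee q$ and let $\ee\to0^+$. Since $M_\ee\to K$, the weak continuity of $\tC_q$ yields
$$\tV_q(K)^{(q-1)/q}\,\tV_q(L)^{1/q}\le\int_{S^{n-1}}\frac{h_L(u)}{h_K(u)}\,d\tC_q(K,u),$$
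which is the inequality for $\varphi(t)=t$.
\end{proof}

\end{document}
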